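\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\g}{\mathfrak g}
\newcommand{\kb}{\overline k}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Coker}{\operatorname{Coker}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Unramified classes and metacyclic subgroups]{Unramified Brauer groups of quotients by a finite group, and metacyclic subgroups}
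\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset SL_{n,k}$ be a finite constant group over a field of characteristic zero. Under a cyclicity hypothesis, Colliot-Th\'el\`ene embedded the normalised unramified Brauer group of $SL_{n,k}/G$ in $H^2(G,\mu(k))$. We show that the image consists exactly of the classes vanishing on an explicit family of metacyclic subgroups. We also treat the case where the hypothesis fails, and we determine which groups occur. A formula of the same kind holds in degree three at the primes $p$ with $[k(\mu_p):k]>2$. For $k=\Q$ and $G$ of order prime to $6$, the third unramified cohomology group is, modulo constants, the direct sum of the unramified Brauer groups over all the fields $\Q_q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, with absolute Galois group $\g=\Gal(\kb/k)$. Write $\mu$ and $\mu(k)$ for the groups of roots of unity of $\kb$ and of $k$. Write $\chi:\g\to\hat\Z^\times$ for the cyclotomic character and $\Gamma_k$ for its image. Fix a finite constant group $G$ and an embedding of $G$ in $X=SL_{n,k}$, and put $Y=X/G$.

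Our subject is the group $\Br^0_{nr}(k(Y))$ of unramified Brauer classes which are normalised, that is, which vanish at the image of $1\in X(k)$. It is a finite subgroup of $H^2(G,k^\times)$, independent of the embedding. General references are \cite{CT95} and \cite{CTS}.

When $k=\kb$, Bogomolov \cite{Bog} proved that this group consists of the classes which vanish on all bicyclic subgroups of $G$, or equivalently on all abelian subgroups. For general $k$, let $2^r$ be the $2$-part of the exponent of $G$, and call $Cyc(G,k)$ the condition that $k(\mu_{2^r})/k$ be cyclic. Under this condition, Colliot-Th\'el\`ene \cite[Thm.~2.6]{CT14} proved the inclusion
\begin{equation}\label{CT}
\Br^0_{nr}(k(Y))\subset \Sha^2_{ab}(G,\mu(k)),
\end{equation}
where the right-hand side is the group of classes vanishing on all abelian subgroups. He proved equality when $k$ has enough roots of unity \cite[Thm.~2.11]{CT14}. In general the inclusion is strict.

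The algebraic part of the group was studied in \cite{Har}, \cite{Dem} and \cite{LA14}. Lucchini Arteche \cite[Thm.~5.1]{LA19} then described the whole group by restriction to a family of closed subgroups of $G\times\g$, over a large class of fields which excludes $\R$. Loughran and Santens \cite[\S\S5--6]{LS} gave a residue criterion over any field, and an algorithm. Both papers also allow nonconstant groups. Their criteria decide whether a given class is unramified, and they are our starting point (Lemma \ref{criterion}).

We turn \eqref{CT} into an equality of Bogomolov's type, in which only subgroups of $G$ appear. Call a finite group \emph{$k$-metacyclic} if it has generators $g,h$ with
\[
hgh^{-1}=g^a\quad\text{for some } a\in\Gamma_k .
\]
For $p$-groups over number fields, this condition occurs in Liedahl's work on admissibility \cite{Lie}. For a trivial $G$-module $C$, let $\Sha^2_k(G,C)\subset H^2(G,C)$ be the group of classes which vanish on every $k$-metacyclic subgroup. Under $Cyc(G,k)$ we prove (Theorem \ref{main})
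\[
\Br^0_{nr}(k(Y))=\Sha^2_k(G,\mu(k)).
\]
The same theorem computes the group when $Cyc(G,k)$ fails. The main new point is a vanishing theorem for metacyclic groups, split or not (Proposition \ref{vanishing}), which takes the place of Fischer's theorem on abelian groups.

We deduce the exact range of the invariant (Theorem \ref{range}). A finite abelian group of exponent $e$ is isomorphic to some $\Br^0_{nr}(k(Y))$ if and only if $\mu_e\subset k$. For groups of odd order, or for fields containing $\sqrt{-1}$, we also find all the possible functors $k\mapsto \Br^0_{nr}(k(Y))$.

By \eqref{CT}, the unramified Brauer group over $\Q$ is constant when $G$ has odd order. One may ask whether this persists in higher degree. It does not. For $G$ of order prime to $6$ we prove (Theorem \ref{three}, Corollary \ref{overQ})
\[
H^3_{nr}(\Q(Y),\Q/\Z(2))^0\simeq\Sha^2_{met}(G,K_2(\Q))\simeq\bigoplus_{q\ \mathrm{prime}}\Br^0_{nr}(\Q_q(Y)),
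\]
and this group can be infinite. Over a finite field, by contrast, the vanishing theorem extends to all degrees (Theorem \ref{finite}).

Here and below, $\Sha^2_{met}$ stands for $\Sha^2_\Q$, since the $\Q$-metacyclic groups are all the finite metacyclic groups. A superscript $0$ denotes normalised classes, and $A\{p\}$ is the $p$-primary torsion of an abelian group $A$. For a group $H$, we write $H'$ for the derived subgroup and $H^w$ for the subgroup generated by the $w$-th powers.

\section{The results}

We have $k[X]^\times=k^\times$, $\Pic(X)=0$ and $\Br(X)=\Br(k)$. The Hochschild--Serre spectral sequence of $X\to Y$ therefore identifies $H^2(G,k^\times)$ with the normalised part of $\Br(Y)$. Since $k^\times/\mu(k)$ is torsion-free, $H^2(G,\mu(k))$ is a subgroup of $H^2(G,k^\times)$.

For $g\in G$, put
\[
N_g=\{(h,\sigma)\in G\times\g:\ hgh^{-1}=g^{\chi(\sigma)}\}.
\]
This is an open subgroup of $G\times\g=\Gal(\kb(X)/k(Y))$. The group $G$ acts by conjugation on each of its central extensions, and we write this action as $x\mapsto hxh^{-1}$.

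For $D=\mu$, the next lemma is a form of the criteria of \cite{LA19} and \cite{LS}.

\begin{lem}\label{criterion}
Let $D$ be a discrete torsion $\g$-module. Let $1\to D\to T\to G\to 1$ be a central extension of discrete $\g$-groups, the action on $G$ being trivial. Let $\xi\in H^2(Y,D)$ be the class defined by the extension $T\rtimes\g$ of $G\times\g$. Then $\xi$ is unramified if and only if every $g\in G$ has a lift $x\in T$ such that
\begin{equation}\label{mark}
h\sigma(x)h^{-1}=x^{\chi(\sigma)}
\end{equation}
for all $(h,\sigma)\in N_g$.
\end{lem}

\begin{proof}
The class $\xi$ is unramified if and only if, for every field $K=\kappa((t))$ with $\kappa\supset k$ and every $y\in Y(K)$, the value $\xi(y)$ comes from $H^2(\kappa,D)$. For one implication, extend $y$ to a $\kappa[[t]]$-point of a smooth compactification of $Y$. For the other, take for $K$ the completions of $k(Y)$.

The absolute Galois group of $K$ is $\g_K=I\rtimes\g_\kappa$. Here $I\simeq\hat\Z$ has a generator $\tau$, and $\gamma\tau\gamma^{-1}=\tau^{\chi(\gamma)}$ for $\gamma\in\g_\kappa$. The point $y$ defines a homomorphism $\rho:\g_K\to G$ up to conjugation. Every continuous $\rho$ arises in this way, because $H^1(K,SL_n)=1$.

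The value $\xi(y)$ is the class of the pullback of $T\rtimes\g$ along $\g_K\to G\times\g$. An extension of $\g_K$ by $D$ is inflated from $\g_\kappa$ exactly when $I$ lifts to a closed normal subgroup of it. In our case this means that $g=\rho(\tau)$ has a lift $x$ satisfying \eqref{mark} for all $(h,\sigma)$ in the image of $\g_\kappa$. That image lies in $N_g$, so the condition is sufficient.

Conversely, given $g$, take for $\kappa$ the fixed field of $N_g$ in $\kb(X)$. Then $\g_\kappa$ maps onto $N_g$. The projection $\g_\kappa\to G$ extends to a homomorphism $\rho$ with $\rho(\tau)=g$. So the condition is necessary.
\end{proof}

Let $\alpha\in H^2(G,k^\times)$ be the class of a central extension $E$. Push $E$ out to an extension $\overline E$ of $G$ by $\kb^\times$. The group $\g$ acts on $\overline E$ with fixed subgroup $E$. Since $\kb^\times/\mu$ is uniquely divisible, the elements of finite order of $\overline E$ form an extension $T$ of $G$ by $\mu$. The Brauer class defined by $T\rtimes\g$ is $\alpha$. For $(h,\sigma)\in N_g$ and $x\in T$ above $g$, put
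\[
r_\alpha(g,h,\sigma)=h\sigma(x)h^{-1}x^{-\chi(\sigma)}\in\mu .
\]
This does not depend on $x$, and $r_{\alpha+\alpha'}=r_\alpha r_{\alpha'}$. By the lemma, $\alpha$ is unramified if and only if $r_\alpha$ is identically $1$.

In a torsion group, call \emph{$k$-commutator} an element $vuv^{-1}u^{-a}$ with $a\in\Gamma_k$. If $\alpha$ comes from $H^2(G,\mu(k))$, we may choose $x$ fixed by $\g$. This gives:

\begin{itemize}
\item[$(*)$] \emph{The class of a central extension $E$ of $G$ by $\mu(k)$ is unramified if and only if $1$ is the only $k$-commutator of $E$ which lies in $\mu(k)$.}
\end{itemize}

\begin{lem}\label{commutators}
Let $p$ be a prime with $\mu_p\subset k$. Let $w$ be the order of $\mu(k)\{p\}$ if this group is finite, and let $w=0$ otherwise. Let $H$ be a finite $p$-group generated by two elements $x,y$. Assume one of the following.

(a) We have $w\ne2$, the group $H'$ is cyclic and, if $p=2$, the action of $H$ on $H'/(H')^4$ is trivial.

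(b) We have $w=2$, and $yxy^{-1}=x^a$ for some $a\in\Gamma_k$.

Then every element of $H'H^w$ is a $k$-commutator of $H$.
\end{lem}

\begin{proof}
(a) The image of $\Gamma_k$ in $\Z_p^\times$ is $1+w\Z_p$. We may assume $H\neq1$. Let $z\in H'H^w$.

There are $m\in w\Z$ and $u$ outside the Frattini subgroup of $H$ such that $zu^{-m}\in H'$. Indeed, if $z\in H'$, take $m=0$. If not, take $m=wp^j$, with $j$ maximal such that $z$ is a $wp^j$-th power in $H/H'$.

Choose $v$ with $H=\langle u,v\rangle$. Then $c=vuv^{-1}u^{-1}$ generates $H'$. We have $vcv^{-1}=c^r$, with $r\equiv1$ modulo $p$, and modulo $4$ if $p=2$. By induction on $l$,
\[
v^luv^{-l}u^{-1}=c^{S(l)},\qquad S(l)=1+r+\dots+r^{l-1}.
\]
The integers $S(l)-S(l')$ and $l-l'$ have the same $p$-adic valuation. So $S$ takes every value modulo $|H'|$. Choosing $l$ with $c^{S(l)}=zu^{-m}$, we get
\[
z=v^luv^{-l}u^{-(1-m)}.
\]

(b) Some $b\in\Gamma_k$ is congruent to $3$ modulo $4$. Then $1-b$ is twice a unit in $\Z_2$. So every square in $H$ has the form $u^{1-b}$, and is a $k$-commutator.

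Every element of $H'H^2$ can be written $z=x^{2i}y^{2j}$. We have
\[
(x^ly^j)^2=x^{l(1+a^j)}y^{2j}.
\]
If $a^j\equiv1\bmod4$, this shows that $z$ is a square. Otherwise $a\equiv3\bmod 4$ and $j$ is odd. In that case we use
\[
x^l\,y^m\,x^{-l}\,(y^m)^{-a}=x^{l(1-a^m)}y^{m(1-a)}.
\]
Choose an odd $m$ with $y^{m(1-a)}=y^{2j}$. Then $1-a^m$ is twice a unit in $\Z_2$, so the right-hand side equals $z$ for a suitable $l$.
\end{proof}

\begin{prop}\label{vanishing}
Let $M$ be a finite group. Assume one of the following:

(i) $M$ is $k$-metacyclic;

(ii) $M$ is metacyclic of odd order;

(iii) $M$ is $\Q(\sqrt{-1})$-metacyclic and $\sqrt{-1}\in k$.

Then $0$ is the only unramified class in $H^2(M,\mu(k))$.
\end{prop}

\begin{proof}
Write $M=\langle g,h\rangle$ with $hgh^{-1}=g^a$, where $a$ is as in the hypothesis. The $p$-parts $g_p$ and $h_p=h^e$ generate a Sylow $p$-subgroup, and $h_pg_ph_p^{-1}=g_p^{a^e}$. So the hypothesis passes to Sylow subgroups, and we may assume that $M$ is a $p$-group.

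Put $C=\mu(k)\{p\}$. We may assume $C\ne1$, and we define $w$ as in Lemma \ref{commutators}. Let $E$ be a central extension of $M$ by $C$ whose class is unramified. Lift $g,h$ to $x,y\in E$, and let $H$ be the finite $p$-group $\langle x,y\rangle$.

We check that Lemma \ref{commutators} applies to $H$. If $w=2$, we are in case (i), and $(*)$ gives $yxy^{-1}=x^a$. Suppose $w\ne 2$. The element $c=yxy^{-1}x^{-1}$ equals $x^{a-1}z$ for some $z\in C$. So it commutes with $x$, and
\[
ycy^{-1}=(cx)^{a-1}z=c^a.
\]
Hence $H'=\langle c\rangle$, and $H$ acts on $H'$ through the powers of $a$. If $p=2$, then $\sqrt{-1}\in k$, so $a\equiv1\bmod4$ in both cases (i) and (iii).

Now $E=HC$ and $C^w=1$, so $E'E^w=H'H^w$. By the lemma and $(*)$, this subgroup meets $C$ trivially. Thus $C$ embeds in the $\Z/w$-module $E/E'E^w$. But $C$ is an injective $\Z/w$-module, also when $w=0$. So there is a retraction $E\to C$, and the extension splits.
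\end{proof}

\medskip

{\bf Notation.} As in the Grunwald--Wang theorem \cite[Ch.~X]{AT}, call $k$ \emph{special} if the image of $\Gamma_k$ in $\Z_2^\times$ is not procyclic. If $k$ is not special, then $Cyc(G,k)$ holds for every $G$.

Suppose that $k$ is special. The image is then $\{\pm1\}\times(1+2^s\Z_2)$ for some $s\ge2$. The condition $Cyc(G,k)$ says that $g^{2^s}=1$ for every $2$-element $g$ of $G$. Let $\zeta$ be a primitive $2^{s+1}$-th root of unity, and put
\[
d=(\zeta+\zeta^{-1})^2\in k^\times .
\]
Define $\varepsilon:\Gamma_k\to\{\pm1\}$ by $\varepsilon(\chi(\sigma))=\sigma(\sqrt d)/\sqrt d$. Thus $\varepsilon(a)=1$ if and only if $a\equiv\pm1\bmod 2^{s+1}$. For $k=\Q$ we have $s=2$ and $d=2$. For $\psi\in\Hom(G,\Z/2)$, let $(d,\psi)\in H^2(G,k^\times)$ be the pullback by $\psi$ of the class of $d$ in $k^\times/k^{\times2}=H^2(\Z/2,k^\times)$.

\begin{theo}\label{main}
(a) A class in $H^2(G,\mu(k))$ is unramified if and only if it lies in $\Sha^2_k(G,\mu(k))$.

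(b) If $Cyc(G,k)$ holds, then
\[
\Br^0_{nr}(k(Y))=\Sha^2_k(G,\mu(k)).
\]

(c) Let $k$ be special. Every element of $\Br^0_{nr}(k(Y))$ can be written uniquely as
\[
\beta+(d,\psi),\qquad \beta\in H^2(G,\mu(k)),\quad\psi\in\Hom(G,\Z/2).
\]
Such a sum is unramified if and only if, in the extension defined by $\beta$, one has
\begin{equation}\label{twisted}
hxh^{-1}=\varepsilon(a)^{\psi(g)}x^a
\end{equation}
whenever $a\in\Gamma_k$, $hgh^{-1}=g^a$ and $x$ lifts $g$. In that case $\psi(g)=0$ for all $g$ with $g^{2^s}=1$.

(d) Let $k$ be special. A class in $H^2(G,k^\times)$ is unramified if and only if its image lies in $\Sha^2_K(G,K^\times)$ for each of the three fields $K=k(\sqrt{-1})$, $k(\sqrt d)$, $k(\sqrt{-d})$.
\end{theo}

\begin{proof}
For $(h,\sigma)\in N_g$, the value $r_\alpha(g,h,\sigma)$ depends only on the restriction of $\alpha$ to the $k$-metacyclic group $\langle g,h\rangle$. So every class in $\Sha^2_k(G,k^\times)$ is unramified. Together with Proposition \ref{vanishing}, this proves (a).

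For $\alpha\in H^2(G,k^\times)$ and $x\in T$ above $g$, let $\lambda_\alpha(g)\in H^1(\g,\mu)$ be the class of the cocycle $\sigma\mapsto\sigma(x)x^{-1}$. The map $\lambda_\alpha:G\to H^1(\g,\mu)$ is a homomorphism, and it is additive in $\alpha$. It is zero if and only if $T^{\g}$ maps onto $G$, that is, if and only if $\alpha\in H^2(G,\mu(k))$.

Suppose that $\alpha$ is unramified. Let $g$ be a $p$-element, and choose $x$ of $p$-power order. The cocycle then takes its values in $\mu\{p\}$. Let $\Delta$ be the image of $\Gamma_k$ in $\Z_p^\times$. If $\sigma$ has trivial image in $\Delta$, then $r_\alpha(g,1,\sigma)=1$ says that $\sigma(x)=x$. So $\lambda_\alpha(g)$ comes from $H^1(\Delta,\mu\{p\})$.

We recall the classical computation of this group. It vanishes if $\Delta$ is procyclic. Indeed, either $\Delta$ is trivial, or it has a generator $a\ne1$, and then $a-1$ is surjective on $\mu\{p\}$. This covers all cases except $p=2$ with $k$ special. So if $k$ is not special, then $\lambda_\alpha=0$, and (b) follows from (a).

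Let $k$ be special and $p=2$. Inflation and restriction give
\[
H^1(\Delta,\mu\{2\})=H^1(\{\pm1\},\mu_{2^s})=\Z/2 .
\]
The class $[\varepsilon]\in H^1(\g,\mu)$ comes from this group. It is nonzero, because $\varepsilon$ is trivial on $-1\in\Delta$, and the only elements of $\mu\{2\}$ fixed by $-1$ are $\pm1$. Hence $\lambda_\alpha=\psi\cdot[\varepsilon]$ for a unique $\psi\in\Hom(G,\Z/2)$.

Consider the class $(d,\psi)$. The extension of $\Z/2$ defined by $d$ contains a lift $u$ of the generator with $u^2=d$, and $u/\sqrt d$ has order $2$. Pulling back by $\psi$, we get a homomorphic section $g\mapsto x_g$ of the group $T$ attached to $(d,\psi)$, with $\sigma(x_g)=\varepsilon(\chi(\sigma))^{\psi(g)}x_g$. Therefore
\[
\lambda_{(d,\psi)}=\psi\cdot[\varepsilon],\qquad r_{(d,\psi)}(g,h,\sigma)=\varepsilon(\chi(\sigma))^{\psi(g)}.
\]
The first formula gives the unique decomposition $\alpha=\beta+(d,\psi)$. The second gives the criterion \eqref{twisted}.

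Assume \eqref{twisted}. Let $g\ne1$ satisfy $g^{2^s}=1$, and let $x$ be a lift of $g$ of $2$-power order. Apply \eqref{twisted} to the involution of $\langle g\rangle$, with $h=1$ and with $a$ of $2$-adic component $-1$. This shows that $x$ has the same order as $g$. Now apply it to $g$, with $h=1$ and with $a$ of $2$-adic component $1+2^s$. We get $x=(-1)^{\psi(g)}x$, so $\psi(g)=0$. This completes (c). Under $Cyc(G,k)$ it gives $\psi=0$, which completes (b).

For (d), note that $\g$ is the union of the three subgroups $\Gal(\kb/K)$. So $r_\alpha=1$ if and only if $\alpha$ is unramified over each $K$. This proves that the condition is sufficient. Conversely, let $\alpha$ be unramified. The fields $k(\sqrt{-1})$ and $k(\sqrt{-d})$ are not special, so (b) applies to them. Over $k(\sqrt d)$ the class $(d,\psi)$ dies, so (a) applies.
\end{proof}

\begin{cor}\label{consequences}
(a) For all $k$ and $G$, the exponent $e$ of $\Br^0_{nr}(k(Y))$ satisfies $\mu_e\subset k$. In particular, $\Br^0_{nr}(\Q(Y))$ is always killed by $2$.

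(b) If $G$ has odd order, then $\Br^0_{nr}(k(Y))=\Sha^2_{met}(G,\mu(k))$.

(c) If $\sqrt{-1}\in k$, then $\Br^0_{nr}(k(Y))=\Sha^2_{\Q(\sqrt{-1})}(G,\mu(k))$.

(d) The group $\Br^0_{nr}(\R(Y))$ consists of the classes in $H^2(G,\Z/2)$ which vanish on all subgroups $\langle g,h\rangle$ with $hgh^{-1}=g^{\pm1}$.
\end{cor}

\begin{proof}
Statement (a) follows from parts (b) and (c) of the theorem, since $(d,\psi)$ is killed by $2$. In the other statements $Cyc(G,k)$ holds, so the group is $\Sha^2_k(G,\mu(k))$. This gives (d). In (b) and (c), Proposition \ref{vanishing} shows that unramified classes also vanish on the larger family of subgroups.
\end{proof}

\begin{rema}
If $k$ contains a primitive root of unity whose order is the exponent of $G$, then the $k$-metacyclic subgroups are the bicyclic ones. We recover the formulas of \cite{Bog} and \cite[Thm.~2.11]{CT14}.

Abelian subgroups do not suffice in general. Let $k=\Q(\mu_p)$. Let $G$ be the quaternion group of order $8$ if $p=2$, and the nonabelian group $\Z/p^2\rtimes\Z/p$ if $p$ is odd. By the theorem, $\Br^0_{nr}(k(Y))=0$. There is a nonzero homomorphism $G\to\Z/p$ which kills all elements of order $p$. Its Bockstein is nonzero, because $G/G'$ has exponent $p$. It lies in $\Sha^2_{ab}(G,\Z/p)$, because each abelian subgroup is either cyclic of order $p^2$ or killed by $p$.

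The term $(d,\psi)$ is also needed. For $k=\Q$, $G=\Z/8$ and $\psi\neq0$, the class $(2,\psi)$ satisfies \eqref{twisted}. It is the class behind Wang's counterexample.
\end{rema}

For a homomorphism $f:A\to B$ of abelian groups and an abelian group $C$, put
\[
\Phi_f(C)=\Coker[f^*:\Hom(B,C)\to\Hom(A,C)].
\]
When $k$ varies, we use an embedding of $G$ defined over $\Q$.

\begin{theo}\label{range}
(a) For every finite group $G$ there is a homomorphism $f:A\to B$ of finite abelian groups with the following property. There are isomorphisms, functorial in $k$,
\begin{equation}\label{functor}
\Br^0_{nr}(k(Y))\simeq\Phi_f(k^\times)
\end{equation}
for all $k$ containing $\sqrt{-1}$, and for all $k$ if $G$ has odd order.

(b) Conversely, let $f:A\to B$ be any homomorphism of finite abelian groups. There is a finite nilpotent group $G$ of class at most $2$, whose order involves only primes dividing $|A||B|$, such that \eqref{functor} holds functorially for all $k$ satisfying $Cyc(G,k)$.

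(c) Fix any $k$. A finite abelian group of exponent $e$ is isomorphic to $\Br^0_{nr}(k(Y))$ for some $G$ if and only if $\mu_e\subset k$.
\end{theo}

\begin{proof}
(a) Put $S(C)=\Sha^2_{\Q(\sqrt{-1})}(G,C)$. Every metacyclic group of odd order is $\Q(\sqrt{-1})$-metacyclic. So by Corollary \ref{consequences}, the left-hand side of \eqref{functor} is $S(\mu(k))$ in both cases.

Write $G=F/R$ with $F$ free of finite rank. For each $\Q(\sqrt{-1})$-metacyclic subgroup $M\subset G$, let $F_M$ be its preimage in $F$. Every class in $H^2(G,C)$ is the transgression of some $\varphi\in\Hom(R/[F,R],C)$. It vanishes on $M$ if and only if $\varphi$ extends to $F_M$. It is zero if and only if $\varphi$ extends to $F$.

In the category of abelian groups, let $A_0$ be the sum of $R/[F,R]$ and of all the $F_M^{ab}$, amalgamated over $R^{ab}$. Let $B_0$ be the sum of $A_0$ and $F^{ab}$, amalgamated over $R^{ab}$. These groups are finitely generated. The previous paragraph says that $S=\Phi_{f_0}$, where $f_0:A_0\to B_0$ is the natural map.

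Let $f:A\to B$ be the map induced on the torsion subgroups. We have $S(\Z)=0$, since $H^2(G,\Z)=\Hom(G,\Q/\Z)$ is detected on cyclic subgroups. Hence $A_0/A\to B_0/B$ is split injective. The snake lemma then gives $\Phi_{f_0}=\Phi_f$. Finally $\Phi_f(\mu(k))=\Phi_f(k^\times)$.

(b) Let $m$ be a prime power, and let $V=(\Z/m)^6$ with basis $(e_i)$. Put $b(v,v')=\sum_{i<j}v_iv'_j\,e_i\wedge e_j$. Let $P_m$ be the set $V\times\Lambda^2V$ with the group law
\[
(v,z)(v',z')=(v+v',\,z+z'+b(v,v')).
\]
The commutator of these two elements is $(0,v\wedge v')$, and
\[
(v,z)^l=\Bigl(lv,\ lz+\tbinom l2b(v,v)\Bigr).
\]
Put $\omega=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6$ and $m_0=|\mu_m(k)|$.

\emph{Claim: if $(0,t\omega)$ is a $k$-commutator of $P_m$, then $m_0$ divides $t$.} A $k$-commutator has the form $(0,v'\wedge v)(v,z)^l$ with $m_0\mid l$. Modulo $m_0$ we therefore have
\[
t\omega=v'\wedge v+\delta\, b(v,v),\qquad 2\delta=0 .
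\]
View bivectors as alternating matrices over $\Z/m_0$. Since $\delta=-\delta$, the matrix $\delta\, b(v,v)$ agrees with $(\delta v_iv_j)$ off the diagonal. So there is a diagonal matrix $J$ such that the image of $t\omega+J$ lies in the group generated by $v$ and $v'$. But $t\omega+J$ is block diagonal with three blocks, and these are all nonzero if $t\neq0$ in $\Z/m_0$. Its image would then need three generators. This proves the claim.

Write $A=\bigoplus\Z/m_\nu$ with prime powers $m_\nu$, and put $\tilde G=B\times\prod P_{m_\nu}$. Embed $A$ in the centre of $\tilde G$ by
\[
u\longmapsto\bigl(f(u),\,(0,u_\nu\omega)_\nu\bigr),
\]
and let $G=\tilde G/A$. Put $C=\mu(k)$. We have the exact sequence
\[
\Hom(\tilde G,C)\to\Hom(A,C)\to H^2(G,C)\to H^2(\tilde G,C).
\]
Since $(0,\omega)\in P_m'$, the kernel of the last map is $\Phi_f(C)$. By Theorem \ref{main}, it suffices to show that this kernel is $\Sha^2_k(G,C)$.

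Let $\varphi\in\Hom(A,C)$, and let $E$ be the pushout of $\tilde G$ along $\varphi$. A $k$-commutator of $E$ which lies in $C$ has the form $\varphi(u)$, where $u\in A$ is a $k$-commutator of $\tilde G$. By the claim, $\varphi(u)=1$. So the class of $E$ is unramified by $(*)$, and it lies in $\Sha^2_k(G,C)$.

In the other direction, inflation maps $\Sha^2_k(G,C)$ to $\Sha^2_k(\tilde G,C)$. We show that the latter group is zero. Let $E$ be a central extension of $\tilde G$ which splits over all bicyclic subgroups. Commuting elements of $\tilde G$ have commuting lifts, so it is enough to split $E$ over each direct factor. For the cyclic factors of $B$ this is given. For $P_m$, lift each $(e_i,0)$ to an element $x_i$ with $x_i^m=1$. The commutators $[x_i,x_j]$ lift central elements, so they are central, and hence killed by $m$. The group generated by the $x_i$ thus has order at most $m^{6+15}=|P_m|$. It maps onto $P_m$, so it provides a splitting.

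(c) The condition is necessary by Corollary \ref{consequences}(a). Conversely, let $A$ have exponent $e$, with $\mu_e\subset k$. Apply (b) with $B=0$, so that $\Phi_f(k^\times)\simeq A$. If $k$ is special, then $4\nmid e$, so the $2$-elements of $G$ have order at most $4$. Thus $Cyc(G,k)$ holds in all cases.
\end{proof}

\begin{rema}
Dividing a group of class two by an indecomposable bivector is the device of Saltman \cite{Sal} and Bogomolov \cite{Bog}. The proof of (a) is an instance of Auslander's theory of coherent functors \cite{Aus}; compare also Moravec's Hopf formula over $\kb$ \cite{Mor}.

As an example, let $p$ be odd, and let $f:\Z/p^r\to\Z/p^{r-1}\oplus\Z/p^{r+1}$ send $1$ to $(1,p)$. Then $\Phi_f(\Z/p^t)$ is nonzero exactly for $t=r$. Taking direct sums, we see that every finite set of positive integers is, for some $p$-group, the set of $t$ such that $\Br^0_{nr}(\Q(\mu_{p^t})(Y))\neq0$.
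\end{rema}

We now pass to higher degree. Let $D$ be a torsion $\g$-module. A class $\xi\in H^i_{nr}(k(Y),D)$ is a section of the Zariski sheaf $\mathcal H^i(D)$ on every smooth model of $k(Y)$ \cite[\S4.1]{CT95}. So it has a value $\xi(y)\in H^i(K,D)$ at each point $y\in Y(K)$, for any field $K\supset k$. The sections of this sheaf on the affine line over $K$ are constant, and $SL_n(K)$ is generated by elementary matrices. Hence
\begin{equation}\label{orbit}
\xi(\gamma y)=\xi(y)\qquad\text{for }\gamma\in SL_n(K).
\end{equation}
Thus $\xi(y)$ depends only on the $G$-torsor above $y$, and $\xi$ is a cohomological invariant of $G$ in the sense of \cite{GMS}.

An invariant is determined by its value on a versal torsor \cite[Part I, Thm.~12.3]{GMS}. Call it \emph{unramified} if all its values have zero residue at all discrete valuations trivial on $k$. Using a smooth compactification as in Lemma \ref{criterion}, we see that $H^i_{nr}(k(Y),D)$ is the group of unramified invariants of $G$.

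The next lemma applies the argument of \cite[Prop.~2.2]{CT14} twice; compare \cite[Thm.~4.2]{Kang}.

\begin{lem}\label{split}
Let $p$ be odd, and let $P=P_1\rtimes P_2$ with $P_1,P_2$ cyclic $p$-groups. Every normalised unramified invariant $\xi$ of $P$ is zero.
\end{lem}

\begin{proof}
Let $K\supset k$ be a field and $N$ a $K$-form of a cyclic $p$-group. As $p$ is odd, the character module of $N$ is split by a cyclic extension of $K$. Embed $N$ in a quasi-trivial torus $Q$ split by that extension. The $N$-torsor $Q\to Q/N$ is versal. By the theorem of Endo and Miyata, a torus split by a cyclic extension becomes $K$-rational after multiplication by another torus (see the proof of \cite[Prop.~2.2]{CT14}). So the unramified cohomology of $K(Q/N)$ over $K$ is constant. Hence every unramified invariant of $N$ over $K$ is constant.

Let $\rho\in H^1(K,P)$, and let $\rho_2$ be its image under $P\to P_2\subset P$. Let $N$ be the twist of $P_1$ by $\rho_2$. Twisting gives maps $H^1(L,N)\to H^1(L,P)$, natural in $L\supset K$. For $L=K$ the image contains both $\rho$ and $\rho_2$. Hence $\xi(\rho)=\xi(\rho_2)$. The first paragraph, applied to $P_2$, gives $\xi(\rho_2)=0$.
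\end{proof}

Over the complex numbers, Saltman and Peyre \cite{Pey} related classes of degree three to cycles of codimension two. We combine this relation with Grothendieck's bound on the Chern classes of a representation defined over $k$ \cite{Gro}.

\begin{lem}\label{invariants}
Let $p$ be a prime with $[k(\mu_p):k]>2$, and let $D=\Q_p/\Z_p(2)$. The natural map from $H^3(G\times\g,D)$ to the invariants of $G$ with values in $H^3(-,D)$ is injective. Its image contains all unramified invariants.
\end{lem}

\begin{proof}
Choose a linear representation $V$ of $G$ with a stable open set $U$ on which $G$ acts freely, and whose complement has codimension at least $3$. Put $W=U/G$. The torsor $U\to W$ is versal, and $H^3(W,D)=H^3(G\times\g,D)$ by purity. So it suffices to show that $H^3(W,D)\to H^0(W,\mathcal H^3(D))$ is bijective.

The theorems of Bloch--Ogus and Merkurjev--Suslin give exact sequences \cite[\S3]{CT93}
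\[
0\to H^1(W,\mathcal H^2(D))\to H^3(W,D)\to H^0(W,\mathcal H^3(D))\to CH^2(W)\otimes\Q_p/\Z_p,
\]
\[
0\to H^1(W,\mathcal K_2)\otimes\Q_p/\Z_p\to H^1(W,\mathcal H^2(D))\to CH^2(W)\{p\}\to0 .
\]
The groups $H^1(U,\mathcal K_2)$ and $CH^2(U)$ vanish, as they do for $V$. By transfer, $H^1(W,\mathcal K_2)$ and $CH^2(W)$ are killed by $|G|$. So both tensor products are zero, and it remains to show that $CH^2(W)\{p\}=0$.

The group $CH^2(W)$ is generated by the classes $c_2(z)$ with $z\in K_0(W)$. Indeed $c_2(\mathcal O_Z)=-[Z]$ for $Z$ integral of codimension $2$ \cite[Ex.~15.3.1]{Ful}. By homotopy invariance and localisation \cite{Tho}, the representation ring $R_k(G)$ maps onto $K_0(W)$, and this map respects the Adams operations $\Psi^a$.

By hypothesis, there is a positive integer $a$ which is congruent modulo $p|G|$ to an element of $\Gamma_k$ and satisfies $a^2\not\equiv1\bmod p$. The character of a $k$-representation takes the same value at $g$ and at $g^a$. So $\Psi^a$ is the identity on $R_k(G)$. On the other hand, $c_2(\Psi^az)=a^2c_2(z)$ by the splitting principle. Hence $a^2-1$ kills $CH^2(W)$.
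\end{proof}

Corollary \ref{consequences}(b) computes the unramified classes of degree two with coefficients in $\Q/\Z(1)$ from $\mu(k)=H^0(k,\Q/\Z(1))$. The same functor $\Sha^2_{met}(G,-)$ computes degree three.

\begin{theo}\label{three}
Let $G$ be any finite group, and let $p$ be a prime with $[k(\mu_p):k]>2$. Then
\[
H^3_{nr}(k(Y),\Q_p/\Z_p(2))^0\simeq\Sha^2_{met}\bigl(G,\,H^1(k,\Q_p/\Z_p(2))\bigr).
\]
\end{theo}

\begin{proof}
Put $D=\Q_p/\Z_p(2)$ and $C=H^1(k,D)$. The hypothesis implies that $p$ is odd and that $H^0(k,D)=0$. Consider the spectral sequence
\[
H^i(G,H^j(k,D))\Longrightarrow H^{i+j}(G\times\g,D).
\]
Its row $j=0$ is zero. The differentials leaving the column $i=0$ vanish, because $\g$ is a retract of $G\times\g$. We get an exact sequence, natural in $G$,
\begin{equation}\label{HS}
0\to H^2(G,C)\to H^3(G\times\g,D)^0\to\Hom(G,H^2(k,D)).
\end{equation}
By Lemma \ref{invariants}, we must find the classes in the middle group whose invariant is unramified. We shall use the fact that $C$ is the union of its finite subgroups, and that $\Sha^2_{met}(G,-)$ commutes with direct sums and filtered colimits.

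\emph{Unramified classes lie in $\Sha^2_{met}(G,C)$.} Let $\xi$ be unramified. By Lemmas \ref{split} and \ref{invariants}, its pullback to any split metacyclic $p$-group is zero. Taking cyclic subgroups in \eqref{HS}, we find $\xi\in H^2(G,C)$. Moreover $\xi$ lies in the subgroup $S(C)$ of classes which die under all the maps
\[
\langle g\rangle\rtimes\langle h\rangle\to G,
\]
where $g,h$ are $p$-elements of $G$ and $h$ normalises $\langle g\rangle$.

We claim that $S(C)=\Sha^2_{met}(G,C)$. There are finitely many such maps, so $S$ also commutes with direct sums and filtered colimits. We may thus replace $C$ by $\Z/p^r$, which we identify with $\mu(k_r)\{p\}$ for $k_r=\Q(\mu_{p^r})$. Let $E$ be an extension whose class lies in $S(\Z/p^r)$, and let $M\subset G$ be a metacyclic $p$-subgroup. If $hgh^{-1}=g^a$ in $M$, then the map $\langle g\rangle\rtimes\langle h\rangle\to G$ lifts to $E$. So $g$ has a lift $x$ with $hxh^{-1}=x^a$. The restriction of $E$ to $M$ is therefore unramified over $k_r$, and it splits by Proposition \ref{vanishing}(ii). For an arbitrary metacyclic subgroup, restrict to a Sylow $p$-subgroup. This proves the claim.

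\emph{Classes in $\Sha^2_{met}(G,C)$ are unramified.} This group is generated by the images of the groups $\Sha^2_{met}(G,\Z/p^r)$ under the homomorphisms $\Z/p^r\to C$. Such a homomorphism is given by some $c\in H^1(k,\mu_{p^r}^{\otimes2})$. Up to sign, it sends $\beta$ to the image of $\beta\cup c$ in $H^3(G\times\g,D)$. So it suffices to show that each $\beta\in\Sha^2_{met}(G,\Z/p^r)$ is unramified in $H^2(k(Y),\Z/p^r)$.

We apply Lemma \ref{criterion} to the extension $E$ defined by $\beta$, with trivial action of $\g$. Fix $g\in G$. Its lifts form a torsor under $\Z/p^r$, on which $N_g$ acts by the affine maps
\[
x\longmapsto(hxh^{-1})^{1/\chi(\sigma)} .
\]
Each of these maps has a fixed point, because $E$ splits over the metacyclic group $\langle g,h\rangle$. So the image of $N_g$ in the affine group contains no nontrivial translation. It therefore embeds in $(\Z/p^r)^\times$, and is cyclic. A fixed point of a generator satisfies \eqref{mark} for all of $N_g$.
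\end{proof}

\begin{cor}\label{overQ}
Let $k=\Q$, and let $G$ have order prime to $6$. Then
\[
H^3_{nr}(\Q(Y),\Q/\Z(2))^0\simeq\Sha^2_{met}(G,K_2(\Q))\simeq\bigoplus_{q\ \mathrm{prime}}\Br^0_{nr}(\Q_q(Y)).
\]
This group is zero if $\Br^0_{nr}(K(Y))=0$ for every field $K\supset\Q$, and it is infinite otherwise. For each $p\ge5$, the second case occurs for some $p$-group.
\end{cor}

\begin{proof}
All three groups are killed by $|G|$, and Theorem \ref{three} applies to every $p\geq5$. For a number field $k$ with $r_2$ complex places, Tate \cite{Tate} showed that $H^1(k,\Q_p/\Z_p(2))$ is an extension of $K_2(k)\{p\}$ by $(\Q_p/\Z_p)^{r_2}$. This gives the first isomorphism.

We have $K_2(\Q)\simeq\Z/2\oplus\bigoplus_q\F_q^\times$ \cite[Thm.~11.6]{Mil}, and the groups $\F_q^\times$ and $\mu(\Q_q)$ have the same odd part. Corollary \ref{consequences}(b) now gives the second isomorphism.

Suppose that $\Br^0_{nr}(K(Y))=\Sha^2_{met}(G,\mu(K))$ is nonzero for some $K$. Then $\Sha^2_{met}(G,\Z/p^r)\ne0$ for some $p^r$. By Dirichlet's theorem, $\Z/p^r$ is a direct factor of $\F_q^\times$ for infinitely many $q$. So the sum is infinite. The last assertion follows from Theorem \ref{range}(b), with $A=\Z/p$ and $B=0$.
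\end{proof}

In the last statement the ground field is finite. For the algebraic part of the Brauer group, vanishing when $|G|$ is prime to $q(q-1)$ was shown in \cite{LA14}.

\begin{theo}\label{finite}
Let $G\subset SL_n(\F_q)$ and $Y=SL_{n,\F_q}/G$. Let $m$ be prime to $q$, and let $i\ge0$ and $j\ge1$. Then $H^i_{nr}(\F_q(Y),\mu_m^{\otimes j})$ is killed by $q^j-1$. If $|G|$ is prime to $q^j-1$, its normalised part is zero.
\end{theo}

\begin{proof}
Put $K=\F_q(Y)$, and let $\phi$ be the $q$-th power map on fields over $\F_q$. Let $x$ be the generic point of $SL_n$, and let $y\in Y(K)$ be its image. As $\phi$ fixes $G$, Lang's matrix $\gamma=\phi(x)x^{-1}$ is unchanged when $x$ is replaced by $xg$ with $g\in G$. So $\gamma\in SL_n(K)$, and $\phi(y)=\gamma y$.

Let $\xi$ be an unramified class. The proof of \eqref{orbit} is valid over $\F_q$, so
\[
\phi_*(\xi(y))=\xi(\phi(y))=\xi(y)=\xi.
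\]
On a separable closure of $K$, the map $\phi$ commutes with the Galois group and multiplies $\mu_m^{\otimes j}$ by $q^j$. Hence $\phi_*$ is multiplication by $q^j$ on $H^i(K,\mu_m^{\otimes j})$, and $(q^j-1)\xi=0$. Finally, normalised unramified classes vanish on the rational variety $SL_n$, so they are killed by $|G|$.
\end{proof}

\begin{rema}
By Corollary \ref{overQ}, the order of $H^0(k,\Q/\Z(j))$ need not kill $H^i_{nr}(k(Y),\Q/\Z(j))^0$ in characteristic zero. We do not know whether it always kills the image of this group in $H^i(\kb(Y),\Q/\Z(j))$. Theorem \ref{three} says nothing about the primes with $[k(\mu_p):k]\le2$, where classes such as those of \cite{Pey} intervene.
\end{rema}

\end{document}
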